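\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\<{\langle}
\def\>{\rangle}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\A{\mathscr A}
\def\B{\mathscr B}
\def\M{\mathscr M}
\def\N{\mathscr N}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\s{{\mathbf s}}
\def\m{\mathfrak m}
\def\EE{\mathsf E}
\def\QQ{\mathsf Q}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Inv}{Inv}

\title[Stalks and costalks by a dimension count]{Stalks and costalks of Bott--Samelson sheaves by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
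We give a short proof of Shchigolev's formula for the matrix of the inclusion
$\B(\s)_{[x]}\subset\B(\s)^x$, where $\B(\s)$ is a Bott--Samelson sheaf on an affine moment graph.
The hypotheses are the original ones. One divided difference and one comparison of Hilbert series
yield the bases of both modules at once. No duality theorem is used, and the projectivity of
$\B(\s)$ becomes a corollary. We also recover the first terms of the decomposition of $\B(\s)$
without computing any matrix entries.
\end{abstract}

\maketitle

\section{Introduction}

By the work of Fiebig~\cite{F1,F2}, Lusztig's character formula can be studied through the
Braden--MacPherson sheaves~\cite{BM} on the moment graph of an affine Weyl group. These sheaves
occur as direct summands of the Bott--Samelson sheaves $\B(\s)$, where $\s$ is a sequence of simple
reflections. The summands attached to a vertex $x$ are determined by the position of a certain
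submodule $\B(\s)_{[x]}$ in the stalk $\B(\s)^x$. The main result of Shchigolev's paper
\cite[Theorem~4.10.3]{S1} provides, under a GKM-condition, homogeneous bases of these two modules
with transition matrix $(\EE^{-1})^T\QQ\,\EE^{-1}$. Here $\EE$ is triangular, $\QQ$ is diagonal, and
both are explicit. This shape of the answer goes back to H\"arterich~\cite{H}. A counterpart for
the equivariant cohomology of Bott--Samelson varieties, based on topological localization theorems,
was obtained later in~\cite{S2}.

The proof in~\cite{S1} has four stages. Translation functors are first shown to preserve projective
sheaves, flabbiness being the longest part. The sections of $\B(\s)$ are then identified, over the
structure algebra, with Fiebig's module $\mathcal X(\s)$. Next, bases of the stalks are built by
induction. Finally, the costalks are found from the duality between $\mathcal X(\s)$ and a second
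module $\mathcal Y(\s)$, which is quoted from~\cite[Section~6]{F2}.

We show that these stages can be replaced by the following argument. A global section is a function
on the subsequences of $\s$, and a weighted sum of its values has no denominator
(Lemma~\ref{integral}). This gives \emph{one inclusion}: $\B(\s)_{[x]}$ lies in the free module
$L_x$ that the theorem predicts for it. The graded ranks of the modules $L_x$ add up to
$(1+t^2)^l$, where $l$ is the length of $\s$, and the obvious global sections already form a module
of that size. So none of the inclusions is strict. The same weighted sum now shows that the
predicted basis of the stalk spans it (Theorem~\ref{main}). Flabbiness is a by-product of the count
(Corollary~\ref{projective}). Nothing is quoted in these proofs except textbook facts on Coxeter
groups.

The ingredients have earlier sources. The functions $b_\sigma$, the weights $Q_\sigma$ and
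parts (1) and (2) of Lemma~\ref{comb} are from~\cite{S1}, and part (3) is essentially
in~\cite[Section~1]{H}; we include the short proofs. Lemma~\ref{integral} is an algebraic form of
the localization formula~\cite{AB} for a Bott--Samelson variety, and the divided difference in its
proof also underlies \cite[Lemma~2.6]{F1}. Our bilinear form is a version of the pairings
in~\cite{H,F2} and of the local intersection forms in~\cite{W}. Bounding the number of sections
vertex by vertex is familiar from GKM theory~\cite{GZ}. Libedinsky~\cite{L} proves that his light
leaves span by comparing graded ranks, taking the rank from Soergel's Hom formula. Our contribution
is the observation that, if one counts at all vertices together, no rank formula, duality or
flabbiness has to be known beforehand.

In Section~\ref{low}, we derive the low rank results of~\cite[Section~5]{S1} from the degrees of the
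two bases, in a somewhat more general form (Proposition~\ref{defect} and
Corollary~\ref{decomposition}).

\section{Notation and definitions}

\subsection{Affine Weyl group}
Let $\F$ be a field of characteristic different from $2$, and let $R$ be an irreducible reduced finite
root system with weight lattice $X$. The affine roots are the elements $\gamma=(\beta,n)$ of
$R\times\Z\subset X\oplus\Z$. The reflections
$s_\gamma(\mu,k)=(\mu,k)-\<\mu,\beta^\vee\>\gamma$ generate the affine Weyl group $W$. We fix the
usual positive and simple affine roots, and write $\ell$ for the length and $\le$ for the Bruhat order.

The set $\Inv(x)=\{\gamma>0\mid s_\gamma x<x\}$ has $\ell(x)$ elements. For a simple root $\alpha$,
\begin{equation}\label{inv}
\Inv(ys_\alpha)=\Inv(y)\sqcup\{y(\alpha)\}\quad\text{if }y<ys_\alpha .
\end{equation}
For this and the other standard properties of Coxeter groups, see~\cite{BB}.

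Put $V=(X\oplus\Z)\otimes\F$ and let $S$ be the symmetric algebra of $V$, with $V$ in degree $2$.
In formulas involving $S$, a root stands for its image in $V$. This image is nonzero, because
$\<\beta,\beta^\vee\>=2$. Let $K$ be the graded ring obtained from $S$ by inverting all roots.
The Hilbert series of a finitely generated graded $S$-module $M$ is
$H(M)=\sum_i(\dim_\F M_i)\,t^i$. Inequalities between such series are meant coefficientwise.

\subsection{Sheaves on the moment graph}
The moment graph has vertex set $W$. It has an edge $E\colon s_\gamma y\to y$, labelled by
$\gamma_E=\gamma$, for every $y\in W$ and $\gamma\in\Inv(y)$. If $E$ joins $x$ and $y$, then
\begin{equation}\label{cong}
x(\lambda)-y(\lambda)\in\F\gamma_E\quad\text{for all }\lambda\in V.
\end{equation}
For a simple reflection $s=s_\alpha$, the vertices $xs$ and $ys$ are then joined by an edge $Es$ with
the same label. The edge joining $x$ and $xs$ has label $\pm x(\alpha)$.

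A \emph{sheaf} $\M$ consists of graded $S$-modules $\M^x$ (the \emph{stalks}), graded
$S/\gamma_ES$-modules $\M^E$, and $S$-linear \emph{restrictions} $\rho_{x,E}\colon\M^x\to\M^E$ of
degree $0$, one for each end $x$ of $E$. A \emph{section} over $U\subset W$ is a family
$f\in\prod_{x\in U}\M^x$ such that $\rho_{x,E}(f_x)=\rho_{y,E}(f_y)$ whenever $E$ joins $x,y\in U$.
These sections form the module $\Gamma(U,\M)$; those over $W$ are called \emph{global}. We put
$$
\M_{[x]}=\bigcap_{E\text{ starts at }x}\ker\rho_{x,E},\qquad
\M_x=\bigcap_{E\text{ contains }x}\ker\rho_{x,E},\qquad
D(x)=\prod_{\gamma\in\Inv(x)}(-\gamma).
$$
The module $\M_x$ is the \emph{costalk}. As $D(x)$ annihilates $\M^E$ for every edge $E$ ending at $x$,
\begin{equation}\label{trivial}
D(x)\M_{[x]}\subset\M_x.
\end{equation}

\subsection{Sequences}
Throughout, $\s=(s_1,\dots,s_l)$ is a sequence of simple reflections, not necessarily reduced, and
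$\alpha_i$ is the simple root of $s_i$. Let $I(\s)$ be the set of sequences
$\sigma=(\sigma_1,\dots,\sigma_l)$ with $\sigma_i\in\{*,s_i\}$. Reading $*$ as the unit $e$, we put
$\sigma^i=\sigma_1\cdots\sigma_i\in W$ and
$$
I(\s)_x=\{\sigma\in I(\s)\mid\sigma^l=x\},\qquad
J(\s)=\{\sigma^l\mid\sigma\in I(\s)\},\qquad
P_\sigma=\prod_{i=1}^l\sigma^i(\alpha_i).
$$
A prime deletes the last entry of a sequence. For $l>0$ and $s=s_l$, each $\tau\in I(\s')$ has two
extensions, $\tau{*}$ and $\tau s$. Thus
\begin{equation}\label{split}
I(\s)_x=I(\s')_x{*}\ \sqcup\ I(\s')_{xs}s,\qquad J(\s)=J(\s')\cup J(\s')s.
\end{equation}
By the strong exchange property, an edge that ends in $J(\s)$ also starts in $J(\s)$.

We call $\s$ a \emph{GKM-sequence} if, in the full subgraph on $J(\s)$, the labels of two distinct
edges through one vertex are never proportional in $V$. This is the hypothesis
of~\cite[Theorem~4.10.3]{S1}. It passes from $\s$ to $\s'$.

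\section{Bott--Samelson sheaves}

\subsection{Translation}\label{translation}
We use Fiebig's translation functor \cite[Section~2.9]{F1}, which applies to every sheaf.

\begin{definition}\label{theta}
For a sheaf $\M$ and a simple reflection $s$, the sheaf $\N=\theta^s\M$ has stalks
$$
\N^x=\N^{xs}=\Gamma(\{x,xs\},\M)\subset\M^x\oplus\M^{xs}.
$$
If $E$ joins $x$ and $xs$, then $\N^E=\N^x/\gamma_E\N^x$ and both restrictions are the quotient map.
For any other edge $E$ through $x$,
$$
\N^E=\N^{Es}=\M^E\oplus\M^{Es},\qquad
\rho^\N_{x,E}=\rho^\N_{xs,Es}=\rho^\M_{x,E}\oplus\rho^\M_{xs,Es}.
$$
Let $\A(\varnothing)$ have stalk $S$ at $e$ and all other modules zero. For $l>0$, put
$\A(\s)=\theta^{s_l}\A(\s')$.
\end{definition}

The \emph{Bott--Samelson sheaf} $\B(\s)$ of~\cite{S1} is given by the same recursion with one change.
At each step, the module on an edge $E\colon x\to y$ with $y\ne xs$ is cut down to the image of
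$\rho_{y,E}$. This is possible provided that $\rho_{x,E}$ takes values in that image, which we check
in Theorem~\ref{main}. Cutting down does not affect sections or kernels of restrictions. Hence
$\B(\s)$, once defined, is a subsheaf of $\A(\s)$ with the same stalks, and we may work with $\A(\s)$.

The following properties are immediate by induction on $l$.
\begin{enumerate}
\item[(A1)] $\A(\s)^x=0$ unless $x\in J(\s)$, and $\A(\s)^E=0$ unless both ends of $E$ lie in $J(\s)$.
\item[(A2)] $\A(\s)^E$ is a direct sum of modules $M/\gamma_EM$, where each $M$ is a stalk of some
$\A(s_1,\dots,s_k)$ with $k\le l$.
\item[(A3)] All $\A(\s)^x$ and $\A(\s)^E$ are commutative unital $S$-algebras (possibly zero), and
the restrictions are homomorphisms of unital algebras.
\end{enumerate}

\subsection{Sections as functions}
We regard $\A(\s)^x$ as a graded subalgebra of the algebra of functions $I(\s)_x\to S$. This is clear for
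$l=0$. For $l>0$ and $s=s_l$, we use~\eqref{split}: a pair $(a,b)\in\A(\s')^x\oplus\A(\s')^{xs}$ is
the function $\tau{*}\mapsto a(\tau)$, $\tau s\mapsto b(\tau)$. The global sections of $\A(\s)$ then
form a graded algebra $\Gamma(\s)$ of functions $I(\s)\to S$.

\begin{lemma}\label{sections}
\begin{enumerate}
\item[(1)] For $\lambda\in V$ and $0\le i\le l$, the function $\sigma\mapsto\sigma^i(\lambda)$ lies in $\Gamma(\s)$.
\item[(2)] $H(\Gamma(\s))\ge(1+t^2)^lH(S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Both claims are clear for $l=0$, so let $l>0$. For $i=l$, the function in (1) is the family
$(x(\lambda)\cdot1)_{x\in W}$, which is a section by~\eqref{cong} and (A3). If $g\in\Gamma(\s')$, then
the pairs $(g_x,g_{xs_l})$ form a section of $\A(\s)$, namely the function $\sigma\mapsto g(\sigma')$.
This gives (1) for $i<l$ by induction.

It follows that $\sigma\mapsto g(\sigma')+\sigma^l(\alpha_l)h(\sigma')$ lies in $\Gamma(\s)$ for all
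$g,h\in\Gamma(\s')$. This function determines $g$ and $h$, because $\sigma^l(\alpha_l)$ takes opposite
nonzero values on the two extensions of $\sigma'$. Hence $H(\Gamma(\s))\ge(1+t^2)H(\Gamma(\s'))$.
\end{proof}

\subsection{Integrality}
The next lemma is the only place where the GKM-condition enters the proof of the main theorem.
Its freeness assumption will be supplied by induction.

\begin{lemma}\label{integral}
Let $\s$ be a GKM-sequence. Assume that the stalks of $\A(s_1,\dots,s_k)$ are free for all $k<l$. Then
$$
\sum_{\sigma\in I(\s)}\frac{f(\sigma)}{P_\sigma}\in S\quad\text{for every }f\in\Gamma(\s).
$$
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Write $s=s_l$, $\alpha=\alpha_l$ and
$\A'=\A(\s')$. The condition on $f$ along the edge joining $x$ and $xs$ says that
$$
\frac{f_x-f_{xs}}{x(\alpha)}\in\Gamma(\{x,xs\},\A').
$$
This quotient is unchanged when $x$ is replaced by $xs$. So it equals $(g_x,g_{xs})$ for a single
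family $g\in\prod_x(\A')^x$.

We claim that $g\in\Gamma(\s')$. It remains to consider an edge $E$ that joins $x$ to some $y\ne xs$
and has $(\A')^E\ne0$. Subtract the conditions on $f$ along $E$ and $Es$, and project to the summand
$(\A')^E$. The result is $x(\alpha)\rho_{x,E}(g_x)=y(\alpha)\rho_{y,E}(g_y)$. By~\eqref{cong},
$$
x(\alpha)\bigl(\rho_{x,E}(g_x)-\rho_{y,E}(g_y)\bigr)=0.
$$
By (A1) and~\eqref{split}, the vertices $x$, $y$, $xs$ lie in $J(\s)$, so $x(\alpha)\notin\F\gamma_E$.
By (A2), the module $(\A')^E$ is free over the domain $S/\gamma_ES$. We may therefore cancel
$x(\alpha)$, which proves the claim.

For $\tau\in I(\s')_x$, we have $g(\tau)=(f(\tau{*})-f(\tau s))/x(\alpha)$ and
$P_{\tau*}=-P_{\tau s}=x(\alpha)P_\tau$. Hence
$\sum_\sigma f(\sigma)/P_\sigma=\sum_\tau g(\tau)/P_\tau$, and the latter sum lies in $S$ by induction.
\end{proof}

\section{Bases of stalks and costalks}

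\subsection{Matrices $\EE(\s,x)$ and $\QQ(\s,x)$}
For $\sigma\in I(\s)$, put
$$
\Des(\sigma)=\{i\mid\sigma^{i-1}s_i<\sigma^{i-1}\},\qquad d(\sigma)=|\Des(\sigma)|,\qquad
u(\sigma)=l-\ell(\sigma^l)-d(\sigma).
$$
Define a function $b_\sigma$ on $I(\s)$ by
\begin{equation}\label{b}
b_\sigma(\tau)=\prod_{i\in\Des(\sigma)}\frac{\sigma^{i-1}(\alpha_i)+\tau^{i-1}(\alpha_i)}2 .
\end{equation}
By Lemma~\ref{sections}(1), it is a global section of degree $2d(\sigma)$. Define also
\begin{equation}\label{Q}
Q_\sigma=\prod_{i=1}^lq_i,\qquad
q_i=\begin{cases}
1&\text{if }\sigma^i>\sigma^{i-1},\\
\sigma^i(\alpha_i)&\text{if }\sigma^i=\sigma^{i-1},\\
-\sigma^i(\alpha_i)^2&\text{if }\sigma^i<\sigma^{i-1}.
\end{cases}
\end{equation}

Let $\sigma,\tau\in I(\s)_x$ be distinct, and let $i$ be the largest index with
$\tau^{i-1}\ne\sigma^{i-1}$. Then $\tau^{i-1}=\sigma^{i-1}s_i$. We write $\tau\prec\sigma$ if
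$\tau^{i-1}<\sigma^{i-1}$. This is a lexicographic total order on $I(\s)_x$, and we use it to index
the matrices
$$
\EE(\s,x)=\bigl(b_\sigma(\tau)\bigr)_{\sigma,\tau\in I(\s)_x},\qquad
\QQ(\s,x)=\operatorname{diag}(Q_\sigma)_{\sigma\in I(\s)_x}.
$$

These are the matrices $E(\s,x)$ and $Q(\s,x)$ of~\cite{S1}, where they are described by a tree
$T(\s,x)$. The maximal paths of that tree are the chains $\sigma^0,\dots,\sigma^l$ with
$\sigma\in I(\s)_x$, and $\prec$ lists them from left to right. The edge of level $i$ has color
$\ell(\sigma^i)-\ell(\sigma^{i-1})$ and is left tilted exactly when $i\in\Des(\sigma)$. So the path
has degree $2d(\sigma)$, and \eqref{b} and~\eqref{Q} are the recursive definitions of
\cite[Sections~4.7--4.9]{S1} multiplied out.

\begin{lemma}\label{comb}
\begin{enumerate}
\item[(1)] $\EE(\s,x)$ is upper triangular and invertible over $K$.
\item[(2)] $P_\sigma=D(x)Q_\sigma$ for $\sigma\in I(\s)_x$. In particular, $\deg Q_\sigma=2(l-\ell(x))$.
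\item[(3)] $\sum_{\sigma\in I(\s)}t^{2u(\sigma)}=(1+t^2)^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\tau\prec\sigma$, then the index $i$ that defines this inequality lies in $\Des(\sigma)$, and
its factor in~\eqref{b} is zero. The diagonal entries are products of roots.

(2) By~\eqref{inv}, in the three cases of~\eqref{Q} the quotient $D(\sigma^i)/D(\sigma^{i-1})$ equals
$\sigma^i(\alpha_i)$, $1$ and $-\sigma^i(\alpha_i)^{-1}$, respectively. So it always equals
$\sigma^i(\alpha_i)/q_i$. Multiply over $i$.

(3) Let $\varepsilon_i(w)$ be $1$ if $ws_i<w$ and $0$ otherwise. Then
$\ell(\sigma^i)-\ell(\sigma^{i-1})=\varepsilon_i(\sigma^i)-\varepsilon_i(\sigma^{i-1})$. Summing over
$i$ gives $u(\sigma)=\sum_i(1-\varepsilon_i(\sigma^i))$. For a given $\sigma^{i-1}$, the two choices
of $\sigma_i$ produce the two values of $\varepsilon_i(\sigma^i)$. Hence
$\sigma\mapsto(\varepsilon_i(\sigma^i))_i$ is a bijection $I(\s)\to\{0,1\}^l$.
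\end{proof}

\subsection{The transition matrix}
We can now prove \cite[Theorem~4.10.3]{S1}, together with the description of the costalk.

\begin{theorem}\label{main}
Let $\s$ be a GKM-sequence. Then $\B(\s)$ is well defined. For $x\in W$, put
$$
\Phi(\s,x)=\bigl(\EE(\s,x)^{-1}\bigr)^T\,\QQ(\s,x)\,\EE(\s,x)^{-1}.
$$
As $\sigma$ runs over $I(\s)_x$,
\begin{enumerate}
\item[(1)] the functions $v_\sigma=b_\sigma|_{I(\s)_x}$ form a homogeneous basis of $\B(\s)^x$, with
$\deg v_\sigma=2d(\sigma)$;
\item[(2)] the functions $v^*_\sigma=\sum_\tau\Phi(\s,x)_{\sigma\tau}v_\tau$ form a homogeneous basis
of $\B(\s)_{[x]}$, with $\deg v_\sigma^*=2(l-\ell(x))-2d(\sigma)$.
\end{enumerate}
Moreover, $\B(\s)_x=D(x)\B(\s)_{[x]}$.
\end{theorem}

\begin{proof}
We first prove the assertions about the three modules for $\A=\A(\s)$. By induction on $l$, the
stalks for shorter GKM-sequences are free, so Lemma~\ref{integral} applies.

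On the functions $I(\s)_x\to K$, consider the symmetric bilinear form
$$
\<f,g\>=\sum_{\sigma\in I(\s)_x}\frac{f(\sigma)g(\sigma)}{Q_\sigma}.
$$
The $v_\sigma$ are the rows of $\EE$, and the $v_\sigma^*$ are the rows of
$\Phi\EE=(\EE^{-1})^T\QQ$. So they are dual $K$-bases for this form. Row $\sigma$ of $\EE$ has degree
$2d(\sigma)$. Hence column $\sigma$ of $\EE^{-1}$ has degree $-2d(\sigma)$, and $v^*_\sigma$ has degree
$2u(\sigma)$. Let $L_x$ be the free graded $S$-module spanned by the $v_\sigma^*$.

\emph{Step 1: one inclusion.} Let $m\in\A_x$ and $a\in\A^x$. By (A3), $ma\in\A_x$, so its extension by
zero is a global section. Lemmas~\ref{integral} and~\ref{comb}(2) give
\begin{equation}\label{pairing}
\<m,a\>\in D(x)S\qquad(m\in\A_x,\ a\in\A^x).
\end{equation}
Since $v_\sigma\in\A^x$, we get $m=\sum_\sigma\<m,v_\sigma\>v_\sigma^*\in D(x)L_x$. Together
with~\eqref{trivial}, this shows that
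\begin{equation}\label{sandwich}
D(x)\A_{[x]}\subset\A_x\subset D(x)L_x .
\end{equation}
In particular, $\A_{[x]}\subset L_x$.

\emph{Step 2: the count.} List $J(\s)$ as $x_1,\dots,x_N$ in order of nondecreasing length. Let
$\Gamma_k$ consist of the global sections that vanish at $x_{k+1},\dots,x_N$. Thus $\Gamma_0=0$ and
$\Gamma_N=\Gamma(\s)$. A section in $\Gamma_k$ vanishes at the other end of every edge starting at
$x_k$. So evaluation at $x_k$ gives an embedding
\begin{equation}\label{layer}
\Gamma_k/\Gamma_{k-1}\hookrightarrow\A_{[x_k]}.
\end{equation}
Applying in turn Lemma~\ref{sections}(2), \eqref{layer}, Step~1 and Lemma~\ref{comb}(3), we obtain
$$
(1+t^2)^lH(S)\le H(\Gamma(\s))\le\sum_xH(\A_{[x]})\le\sum_xH(L_x)=(1+t^2)^lH(S).
$$
Equality holds throughout. Therefore the maps~\eqref{layer} are bijective and $\A_{[x]}=L_x$ for all
$x$. By~\eqref{sandwich}, also $\A_x=D(x)\A_{[x]}$.

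\emph{Step 3: the stalk.} We now know that $D(x)v_\sigma^*\in\A_x$. For any $a\in\A^x$, the
coefficients in $a=\sum_\sigma\<v_\sigma^*,a\>v_\sigma$ thus lie in $S$, by~\eqref{pairing}. Hence the
$v_\sigma$ form a basis of $\A^x$.

Finally, each $v_\sigma$ extends to the global section $b_\sigma$. So every element of every stalk
of $\A$ extends to a global section, and the two restrictions at any edge have the same image.
By Section~\ref{translation} and induction, $\B(\s)$ is well defined and has the same stalks and
kernels of restrictions as $\A$.
\end{proof}

\begin{example}
Let $\alpha,\beta$ be the simple roots in type $A_2$, and take $\s=(s_\alpha,s_\beta,s_\alpha)$ and
$x=s_\alpha$. The set $I(\s)_x$ consists of $(*,*,s_\alpha)\prec(s_\alpha,*,*)$, and
$$
\EE=\begin{pmatrix}1&1\\0&-\alpha\end{pmatrix},\qquad
\QQ=\begin{pmatrix}\alpha\beta&0\\0&-\alpha(\alpha+\beta)\end{pmatrix},\qquad
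\Phi=\begin{pmatrix}\alpha\beta&\beta\\\beta&-1\end{pmatrix}.
$$
\end{example}

\subsection{Projectivity}
A subset of $W$ is \emph{open} if it is closed upwards in the Bruhat order. As in~\cite{J,S1}, a
sheaf $\M$ is called \emph{projective} if it has the following properties.
\begin{itemize}
\item Its stalks are graded free of finite rank, and almost all of them are zero.
\item All elements of stalks and all sections over open sets extend to global sections.
\item For every edge $E\colon x\to y$, the map $\rho_{y,E}$ is surjective with kernel $\gamma_E\M^y$.
\end{itemize}

\begin{corollary}\label{projective}
If $\s$ is a GKM-sequence, then $\B(\s)$ is projective.
\end{corollary}

\begin{proof}
The statements about stalks have been proved. Let $f\ne0$ be a section over an open set $U$, and take
the largest $k$ with $x_k\in U$ and $f_{x_k}\ne0$. Then $f_{x_k}\in\B(\s)_{[x_k]}$. As~\eqref{layer}
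is surjective, we can remove this value by subtracting the restriction of an element of $\Gamma_k$.
By induction on $k$, the section $f$ extends to $W$.

For $E\colon x\to y$, the map $\rho_{y,E}$ is surjective by the definition of $\B(\s)$. We find its
kernel in $\A(\s)$ by induction on $l$. The cases $l=0$ and $y=xs$, where $s=s_l$, are clear.
Otherwise $Es$ ends at $ys$, by~\eqref{inv}. By induction, an element of the kernel has the form
$\gamma_E(a,b)$ with $a\in\A(\s')^y$ and $b\in\A(\s')^{ys}$. We must show that $(a,b)$ is a section
along the edge $F$ joining $y$ and $ys$. If $\A(\s')^F\ne0$, then $y$ and $ys$ lie in $J(\s')$, and
hence so does $x$. Thus $\gamma_E\notin\F\gamma_F$. By (A2), we may cancel $\gamma_E$ in
$\gamma_E\rho_{y,F}(a)=\gamma_E\rho_{ys,F}(b)$.
\end{proof}

\textbf{Remark.} In~\cite{S1}, the step from $\B(\s')$ to $\B(\s)$ passes through a sheaf on
$W/\{e,s_l\}$. That sheaf is projective too. Its stalks and restrictions are among those of $\B(\s)$.
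Its sections over an open set are the sections of $\B(\s')$ over the preimage, which is open.
Its stalks are generated by the $b_\sigma$, which come from $\Gamma(\s')$.

\section{Low rank cases}\label{low}

In this section, $\s$ is a GKM-sequence and $w=s_1\cdots s_l$ is a reduced expression. Then
$J(\s)=\{x\mid x\le w\}$.

\subsection{Defects}
Let $\m=VS$. The \emph{defect} of a projective sheaf $\M$ at $x$ is $\sum_i(\dim_\F C_i)\,v^{-i}$,
where $C$ is the image of $\M_{[x]}$ in $\M^x/\m\M^x$. The following statement contains
\cite[Lemmas~5.2.1 and~5.3.1]{S1}.

\begin{proposition}\label{defect}
Let $x<w$, $n=|I(\s)_x|$ and $r=l-\ell(x)$. Suppose that $n\le3$ or $r\le2$. Then the defect of
$\B(\s)$ at $x$ equals $(n-1)v^{-2}$ if $r=2$, and it is zero if $r\ne2$.
\end{proposition}

\begin{proof}
Let $\sigma\in I(\s)_x$. By Lemma~\ref{comb}(3), the function $u$ is nonnegative and has only one
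zero, which is $\s$ itself. Thus $d(\sigma)\le r-1$.

We also have $2^{d(\sigma)}\le|I(\s)_x|$ for all $x$, by induction on $l$. Indeed, write
$\{x,xs_l\}=\{y,z\}$ with an edge $F\colon y\to z$. The stalk $\B(\s')^y$ maps onto
$\B(\s')^F\cong\B(\s')^z/\gamma_F\B(\s')^z$, so $|I(\s')_y|\ge|I(\s')_z|$. If $\sigma^{l-1}=y$, then
$d(\sigma)=d(\sigma')$ and $|I(\s)_x|\ge|I(\s')_y|$. If $\sigma^{l-1}=z$, then
$d(\sigma)=d(\sigma')+1$ and $|I(\s)_x|\ge2|I(\s')_z|$.

So either hypothesis gives $d(\sigma)\le1$. The equality $d(\sigma)=0$ forces
$\sigma^{i-1}=\min\{\sigma^i,\sigma^is_i\}$ for all $i$, and thus holds for at most one $\sigma$.
It holds for exactly one, as $1\in\B(\s)^x$. By Theorem~\ref{main}, $\B(\s)^x$ has a basis made of
$1$ and $n-1$ elements of degree $2$, while $\B(\s)_{[x]}$ has a basis made of one element of degree
$2r$ and $n-1$ elements of degree $2r-2$. If $r\ge3$, these degrees give
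$\B(\s)_{[x]}\subset\m\B(\s)^x$. The same holds for $r=1$, where $d(\sigma)\le r-1$ forces $n=1$.

Let $r=2$. Only degree $2$ contributes to the defect, and $\B(\s)_{[x]}$ has dimension $n-1$ there.
It remains to show that $\B(\s)_{[x]}$ meets $(\m\B(\s)^x)_2=V\cdot1$ trivially. There are two
elements $y_1,y_2$ strictly between $x$ and $w$ \cite[Lemma~2.7.3]{BB}, and they give edges
$E_j\colon x\to y_j$. Let $\lambda\in V$ satisfy $\lambda\cdot1\in\B(\s)_{[x]}$. The constant function
$\lambda$ is a global section, so $\rho_{y_j,E_j}(\lambda\cdot1)=0$. By Corollary~\ref{projective},
both $\gamma_{E_1}$ and $\gamma_{E_2}$ divide $\lambda$. They are not proportional, so $\lambda=0$.
\end{proof}

\subsection{Decomposition of $\B(\s)$}
Only here do we quote a result on sheaves. A projective sheaf on a finite moment graph is a direct
sum of shifted Braden--MacPherson sheaves $\B(z)\<k\>$ \cite[Proposition~3.12]{J}, where
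$M\<k\>_i=M_{i+k}$. We apply this to the full subgraph on $J(\s)$. By its construction through
projective covers, $\B(z)\<k\>$ has defect $v^k$ at $z$ and defect zero elsewhere. Defects are
additive, so they count the summands. Since $\B(\s)_{[w]}=\B(\s)^w=S$, Proposition~\ref{defect} gives
the following extension of \cite[Corollary~5.4.1]{S1}.

\begin{corollary}\label{decomposition}
There is an isomorphism
$$
\B(\s)\cong\B(w)\ \oplus\bigoplus_{\substack{x<w\\ \ell(x)=l-2}}\B(x)\<-2\>^{\oplus(|I(\s)_x|-1)}
\ \oplus\ \bigoplus_j\B(z_j)\<k_j\>,
$$
in which every $z_j$ satisfies $\ell(z_j)\le l-3$ and $|I(\s)_{z_j}|\ge4$.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{AB} M.~F.~Atiyah and R.~Bott, The moment map and equivariant cohomology,
\emph{Topology} \textbf{23} (1984), 1--28.

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups},
Graduate Texts in Mathematics 231, Springer, 2005.

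\bibitem{BM} T.~Braden and R.~MacPherson, From moment graphs to intersection cohomology,
\emph{Math. Ann.} \textbf{321} (2001), 533--551.

\bibitem{F1} P.~Fiebig, Sheaves on affine Schubert varieties, modular representations, and Lusztig's
conjecture, \emph{J. Amer. Math. Soc.} \textbf{24} (2011), 133--181.

\bibitem{F2} P.~Fiebig, An upper bound on the exceptional characteristics for Lusztig's character
formula, \emph{J. Reine Angew. Math.} \textbf{673} (2012), 1--31.

\bibitem{GZ} V.~Guillemin and C.~Zara, 1-skeleta, Betti numbers, and equivariant cohomology,
\emph{Duke Math. J.} \textbf{107} (2001), 283--349.

\bibitem{H} M.~H\"arterich, The $T$-equivariant cohomology of Bott--Samelson varieties,
arXiv:math/0412337.

\bibitem{J} J.~C.~Jantzen, Moment graphs and representations, in \emph{Geometric methods in
representation theory I}, S\'emin. Congr. 24, Soc. Math. France, 2012.

\bibitem{L} N.~Libedinsky, Sur la cat\'egorie des bimodules de Soergel,
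\emph{J. Algebra} \textbf{320} (2008), 2675--2694.

\bibitem{S1} V.~Shchigolev, On decomposition of Bott--Samelson sheaves, arXiv:1201.1396.

\bibitem{S2} V.~Shchigolev, Bases of $T$-equivariant cohomology of Bott--Samelson varieties,
arXiv:1601.07146.

\bibitem{W} G.~Williamson, Local Hodge theory of Soergel bimodules,
\emph{Acta Math.} \textbf{217} (2016), 341--404.

\end{thebibliography}

\end{document}
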